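# The logarithmic Sobolev constant of a radial measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a rotationally invariant random vector in $\mathbb R^n$, $n\ge2$, with law $\mu$, and let $\nu$ be the law of $|X|$. Without any convexity assumption we prove
$$\max\Big\{C_{LS}(\nu),\frac{2\,\mathbb E|X|^2}{n}\Big\}\le C_{LS}(\mu)\le\max\Big\{2C_{LS}(\nu),\frac{2\,\mathbb E|X|^2}{n-1}\Big\},$$
and neither coefficient on the right can be lowered. This removes a factor $\sqrt n$ from a theorem of Cattiaux, Guillin and Wu. We also give a one-dimensional formula that computes $C_{LS}(\mu)$ within a factor $1+O(1/n)$, uniformly over all radial measures. From it we obtain the asymptotically optimal bound in terms of $C_{LS}(\nu)$ and $\mathbb E|X|$. Finally, we determine $C_{LS}(\mu)$ up to a universal factor whenever $|X|$ and $X/|X|$ are independent.

## 1. Introduction

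For a probability measure $\pi$, write $\operatorname{Ent}_\pi(\varphi)=\int\varphi\log\varphi\,d\pi-\int\varphi\,d\pi\,\log\int\varphi\,d\pi$. Let $C_{LS}(\pi)$ and $C_P(\pi)$ be the best constants in
$$\operatorname{Ent}_\pi(f^2)\le C_{LS}(\pi)\int|\nabla f|^2d\pi,\qquad \operatorname{Var}_\pi(f)\le C_P(\pi)\int|\nabla f|^2d\pi$$
for smooth compactly supported $f$. By cut-off, mollification and Fatou's lemma, these inequalities extend to all $C^1$ functions in $L^2(\pi)$.

Throughout, $n\ge2$, $d=n-1$, and $\sigma$ is the uniform probability measure on $S^d\subset\mathbb R^n$. The measure $\mu$ is the law of $R\Theta$, where $R>0$ has law $\nu$, $\Theta\in S^d$ has law $\alpha$, and $R,\Theta$ are independent. Following [10], we call such a measure *nearly radial*, and *radial* if $\alpha=\sigma$. No density is required. Put
$$m=\mathbb ER,\qquad M^2=\mathbb ER^2 .$$

### 1.1 Previous results

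For radial $\mu$, Bobkov's argument [8] (see also [9, 10]) gives
$$C_P(\mu)\le\max\{C_P(\nu),\,M^2/(n-1)\}.\tag{1}$$

The best general bounds for $C_{LS}$ that I know of are due to Cattiaux, Guillin and Wu [10]. Their main theorem states that, for radial $\mu$ and a universal constant $C$,
$$C_{LS}(\mu)\le C\Big(C_{LS}(\nu)+m\,\max\{C_P(\nu),M^2/(n-1)\}^{1/2}\Big).\tag{2}$$
They also give the bounds $C\max\{nC_{LS}(\nu),M^2/(n-1)\}$ for $n\ge4$, and $\max\{C_{LS}(\nu),2\|R\|_\infty^2/(n-1)\}$. For the standard Gaussian measure, whose constant is $2$, these three bounds are of order $\sqrt n$, of order $n$, and infinite.

More is known for special classes.

- Huet [13] studied isoperimetry for radial log-concave measures.
- Bizeul [7] proved that $C_{LS}(\mu)$ is comparable to $\|x_1\|_{\psi_2(\mu)}^2$ for radial log-concave $\mu$. A recent preprint [14] announces the analogous result for all log-concave measures. These results hold up to universal constants and fail without log-concavity.
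- Bardet, Gozlan, Malrieu and Zitt [4] obtained dimension-free bounds for Gaussian convolutions of compactly supported radial measures.

For general skew products, D'Ancona, Maheux and Pierfelice [11] derived defective and parametrised inequalities from a super log-Sobolev inequality on the fibre.

### 1.2 New results

The first result is the exact analogue of (1).

**Theorem 1.** *For every $n\ge2$ and every radial $\mu$,*
$$\max\Big\{C_{LS}(\nu),\frac{2M^2}{n}\Big\}\le C_{LS}(\mu)\le\max\Big\{2C_{LS}(\nu),\frac{2M^2}{n-1}\Big\}.$$
*Neither coefficient $2$ in the upper bound can be replaced by a smaller universal constant.*

Since $M^2\le m^2+C_{LS}(\nu)/2$, this implies (2) with its second term divided by $\sqrt{n-1}$. If $C_{LS}(\nu)\le M^2/(n-1)$, it places $C_{LS}(\mu)$ between $2M^2/n$ and $2M^2/(n-1)$.

Next we compute the constant of each radial measure up to a factor tending to $1$. For $g\in C^1([0,\infty))$ put
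$$\|g\|^2=\int g^2d\nu,\qquad D(g)=\int g'^2d\nu,\qquad W(g)=\int\frac{g(r)^2}{r^2}\,d\nu(r).$$
Let $\mathcal G$ be the set of such $g$ with $\|g\|=1$ and $D(g)<\infty$. With the conventions $0\cdot\infty=0$ and $0/0=0$, define
$$\Gamma_n(\nu)=\sup_{g\in\mathcal G,\ v\ge0}\ \frac{\operatorname{Ent}_\nu(g^2)+\frac d2\log(1+v)}{D(g)+\frac{d^2v}{4}W(g)} .$$

**Theorem 2.** *For every $n\ge 2$ and every radial $\mu$,*
$$\frac{n-1}{n}\,\Gamma_n(\nu)\le C_{LS}(\mu)\le\frac{n+1}{n-1}\,\Gamma_n(\nu).$$

This identifies the asymptotically best bound in terms of $C_{LS}(\nu)$ and $m$. For $x\ge0$ and $y>0$ let
$$\Phi(x,y)=\sup_{s,v>0}\frac{xs^2+\log(1+v)}{s^2+v\,(\sqrt y+xs)^{-2}} .$$

**Theorem 3.**

(a) *If $\mu$ is radial and $C_{LS}(\nu)<\infty$, then*
$$C_{LS}(\mu)\le\frac{n+1}{n-1}\,\Phi\Big(C_{LS}(\nu),\frac{2m^2}{n-1}\Big).$$

(b) *For all $x,y>0$ there are radial measures $\mu_n$ on $\mathbb R^n$, defined for large $n$, with $C_{LS}(\nu_n)=x$, $2m_n^2/(n-1)=y$, $2M_n^2/n\to y$ and $C_{LS}(\mu_n)\to\Phi(x,y)$.*

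(c) *$\Phi(x,y)\ge y$, with equality if and only if $x\le y/2$.*

(d) *As $n\to\infty$, the supremum of $C_{LS}(\mu)/\max\{C_{LS}(\nu),2M^2/n\}$ over radial $\mu$ with $C_{LS}(\nu)<\infty$ tends to $\Phi(1,1)$. Moreover $1.41<\Phi(1,1)\le1.42$.*

Finally, let the angular law $\alpha$ be arbitrary. Write $\mathcal E(h)=\int|\nabla_Sh|^2d\alpha$, where $\nabla_S$ is the spherical gradient. For $s\ge0$ define the radial ground state energy
$$e(s)=\inf\{D(g)+sW(g):g\in\mathcal G,\ W(g)<\infty\}.$$
It is nondecreasing in $s$. Taking suprema over smooth $h$ with $\int h^2d\alpha=1$, set
$$A(\nu,\alpha)=\sup_h\frac{\operatorname{Ent}_\alpha(h^2)}{e(\mathcal E(h))},\qquad B(\alpha)=\sup_h\frac{\operatorname{Ent}_\alpha(h^2)}{\sqrt{\mathcal E(h)}} .$$

**Theorem 4.** *For every nearly radial $\mu$,*
$$\max\{C_{LS}(\nu),A(\nu,\alpha)\}\le C_{LS}(\mu)\le1250\,\max\{C_{LS}(\nu),A(\nu,\alpha)\}.$$

**Corollary 5.** *Fix $\alpha$. Then $C_{LS}(\mu)$ is finite for every $\nu$ with $C_{LS}(\nu)<\infty$ if and only if both $C_{LS}(\alpha)$ and $B(\alpha)$ are finite. In that case*
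$$C_{LS}(\mu)\le1250\,\max\{C_{LS}(\nu),\ B(\alpha)C_{LS}(\nu),\ 4m^2C_{LS}(\alpha)\}.$$

The idea in the radial case is to apply, on each sphere, Beckner's conformally invariant inequality instead of a gradient inequality. Its right side is diagonal in spherical harmonics and grows only logarithmically with the degree. The problem therefore splits into one-dimensional problems with almost no loss.

## 2. Preliminaries

We use the following standard facts, for which see [3].

- **Entropy inequality.** For $\varphi\ge0$, $\int\varphi V\,d\pi\le\operatorname{Ent}_\pi(\varphi)+\int\varphi\,d\pi\,\log\int e^Vd\pi$. Consequently $\operatorname{Ent}_\pi(\sum_i\varphi_i)\le\sum_i\operatorname{Ent}_\pi(\varphi_i)$.
- **Poincaré inequality.** $2C_P\le C_{LS}$.
- **Stability.** $C_{LS}$ is subadditive under convolution and does not increase under $1$-Lipschitz maps. It equals $2\tau$ for the Gaussian law $N(0,\tau)$.
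- **Herbst's bound.** If $C_{LS}(\nu)\le c$, then $\log\int e^{tr}d\nu\le tm+ct^2/4$.
- **Gross's theorem.** If $C_{LS}(\pi)\le2\kappa$, the diffusion semigroup of $\pi$ satisfies $\|P_tg\|_2\le\|g\|_p$ for $p=1+e^{-2t/\kappa}$.
- **Rothaus's lemma.** $\operatorname{Ent}_\pi(f^2)\le\operatorname{Ent}_\pi((f-\int f\,d\pi)^2)+2\operatorname{Var}_\pi(f)$.

Suppose that a bounded function has an expansion $f(r\theta)=\sum_ig_i(r)h_i(\theta)$ with $(h_i)$ orthonormal in $L^2(\alpha)$. Then
$$\begin{aligned}\operatorname{Ent}_\mu(f^2)&=\operatorname{Ent}_\nu\Big(\sum_ig_i^2\Big)+\int\operatorname{Ent}_\alpha\big(f(r\,\cdot)^2\big)\,d\nu(r)\\&\le\sum_i\operatorname{Ent}_\nu(g_i^2)+\int\operatorname{Ent}_\alpha\big(f(r\,\cdot)^2\big)\,d\nu(r).\end{aligned}\tag{3}$$

For integers $k\ge0$ let
$$\lambda_k=k(k+d-1),\qquad b_k=\sum_{j=0}^{k-1}\frac{2d}{d+2j}.$$
Here $\lambda_k$ is the eigenvalue of $-\Delta_{S^d}$ on spherical harmonics of degree $k$. We have $b_0=0$, and $2\le b_k\le2k$ for $k\ge1$.

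**Beckner's inequality** ([6]; see also [12, §1.2]). *Let $d\ge1$, and let $h=\sum_kH_k$ be the decomposition of a smooth function on $S^d$ into spherical harmonics $H_k$ of degree $k$. Then*
$$\operatorname{Ent}_\sigma(h^2)\le\sum_kb_k\int H_k^2\,d\sigma.\tag{4}$$

**Lemma 6 (product test functions).** *Let $\mu$ be nearly radial with $C_{LS}(\mu)<\infty$. Let $g\in\mathcal G$, and let $h$ be smooth with $\int h^2d\alpha=1$. If $W(g)<\infty$ or $h\equiv1$, then*
$$\operatorname{Ent}_\nu(g^2)+\operatorname{Ent}_\alpha(h^2)\le C_{LS}(\mu)\big(D(g)+\mathcal E(h)W(g)\big).$$
*In particular $C_{LS}(\nu)\le C_{LS}(\mu)$.*

*Proof.* We have $|\nabla f|^2=(\partial_rf)^2+r^{-2}|\nabla_Sf|^2$. So the claim is the log-Sobolev inequality for $f=g(r)h(\theta)$, and only the origin needs attention.

Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. If $W(g)<\infty$, replace $g$ by $\chi(r/\varepsilon)g$. The extra term in the derivative has squared norm $O\big(\int_{r\le2\varepsilon}g^2r^{-2}d\nu\big)$, which tends to $0$.

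If $h\equiv1$, replace $g$ by $g(0)+\chi(r/\varepsilon)(g-g(0))$. Its derivative is uniformly bounded on $[0,2\varepsilon]$, and $\nu([0,2\varepsilon])\to0$. In both cases Fatou's lemma concludes. ∎

**Lemma 7.** *Suppose $C_{LS}(\nu)\le c<\infty$.*

(i) *For $g\in\mathcal G$, $\ W(g)\ge\big(m+c\sqrt{D(g)}\big)^{-2}$.*

(ii) *For $g\in C_c^\infty([0,\infty))$ and $b\ge2$,*
$$b\|g\|^2\le c\,D(g)+b\big(M^2+(b-2)c\big)W(g).$$

*Proof.* (i) The entropy inequality and Herbst's bound give $t\int rg^2d\nu\le cD(g)+tm+ct^2/4$ for every $t>0$. Hence $\int rg^2d\nu\le m+c\sqrt{D(g)}$. Now apply Jensen's inequality to $r\mapsto r^{-2}$ and the probability measure $g^2\nu$.

(ii) Norms $\|\cdot\|_p$ below are in $L^p(\nu)$. We combine two known consequences of the log-Sobolev inequality and recall their proofs.

The first is Beckner's interpolation inequality [5]:
$$\|g\|_2^2-\|g\|_p^2\le(2-p)\,\frac c2\,D(g),\qquad1\le p\le2.\tag{5}$$
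Extend $g$ to an element of $C_c^\infty(\mathbb R)$. It suffices to prove (5) for $p>1$ and for the smooth measures $\nu*N(0,\varepsilon)$, with $c/2$ replaced by $\kappa=c/2+\varepsilon$, and then to pass to the limit. Choose $t$ with $e^{-2t/\kappa}=p-1$. The spectral gap is at least $1/\kappa$, and $\lambda\mapsto(1-e^{-2t\lambda})/\lambda$ is nonincreasing. The spectral theorem therefore gives
$$\|g\|_2^2-\|P_tg\|_2^2\le\kappa(1-e^{-2t/\kappa})D(g)=\kappa(2-p)D(g).$$
Since $\|P_tg\|_2\le\|g\|_p$ by Gross's theorem, (5) follows.

The second is the Aida–Stroock moment bound [1]:
$$\|r\|_q^2\le M^2+(q-2)\,\frac c2,\qquad q\ge2.\tag{6}$$
All moments are finite by Herbst's bound. The log-Sobolev inequality for $r^{q/2}$ gives
$$\frac{\partial}{\partial q}\|r\|_q^2=\frac2{q^2}\|r\|_q^{2-q}\operatorname{Ent}_\nu(r^q)\le\frac c2\|r\|_q^{2-q}\int r^{q-2}d\nu\le\frac c2 ,$$
which proves (6).

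Now take $p=2-2/b$ and $q=2b-2$, so that $1/p=1/2+1/q$. By Hölder's inequality, $\|g\|_p^2\le\|r\|_q^2\,W(g)$. Then (5) and (6) give $\|g\|^2\le\frac cbD(g)+(M^2+(b-2)c)W(g)$. ∎

## 3. Radial measures

**Proposition 8 (reduction to one dimension).** *Let $\mu$ be radial. Suppose that for all $k\ge0$ and all $g\in C_c^\infty([0,\infty))$,*
$$\operatorname{Ent}_\nu(g^2)+b_k\|g\|^2\le C\big(D(g)+\lambda_kW(g)\big).\tag{7}$$
*Then $C_{LS}(\mu)\le C$.*

*Proof.* Let $(Y_i)$ be an orthonormal basis of $L^2(\sigma)$ consisting of real spherical harmonics, with $Y_i$ of degree $k(i)$. For $f\in C_c^\infty(\mathbb R^n)$, the coefficients $g_i(r)=\int f(r\theta)Y_i(\theta)\,d\sigma(\theta)$ belong to $C_c^\infty([0,\infty))$. Parseval's identity on each sphere gives
$$\int|\nabla f|^2d\mu=\sum_i\big(D(g_i)+\lambda_{k(i)}W(g_i)\big).$$
By (3) and (4),
$$\operatorname{Ent}_\mu(f^2)\le\sum_i\big(\operatorname{Ent}_\nu(g_i^2)+b_{k(i)}\|g_i\|^2\big).$$
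Apply (7) to each term. ∎

### 3.1 The inequalities of Theorem 1

The lower bound follows from Lemma 6 and from $C_{LS}(\mu)\ge2C_P(\mu)\ge2\operatorname{Var}_\mu(x_1)=2M^2/n$.

For the upper bound we first show that
$$b_k(b_k+d-2)\le2\lambda_k\qquad(k\ge0).\tag{8}$$
Both sides vanish at $k=0$. Put $\delta=b_{k+1}-b_k=2d/(d+2k)\le2$. From $k$ to $k+1$ the left side increases by
$$\delta(2b_k+\delta+d-2)\le\frac{2d(d+4k)}{d+2k}\le2(d+2k)=2(\lambda_{k+1}-\lambda_k).$$
This proves (8).

Let $c=\max\{C_{LS}(\nu),M^2/d\}$, which we may assume finite. For $k\ge1$, apply Lemma 7(ii) with $b=b_k$. Using $M^2\le cd$ and (8), we obtain
$$b_k\|g\|^2\le cD(g)+c\,b_k(d+b_k-2)W(g)\le cD(g)+2c\lambda_kW(g).$$
Adding $\operatorname{Ent}_\nu(g^2)\le cD(g)$ gives (7) with $C=2c$. The case $k=0$ of (7) is immediate. Hence $C_{LS}(\mu)\le2c$. ∎

The optimality of the coefficients is proved in §3.4.

### 3.2 Proof of Theorem 2

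*Upper bound.* We claim that
$$b_k\le\frac{d+2}{2}\log\Big(1+\frac{4\lambda_k}{d^2}\Big).\tag{9}$$
Put $Q_k=d^2+4\lambda_k$ and $\ell=d+2k\ge d$. Then $Q_{k+1}-Q_k=4\ell$ and $Q_{k+1}+Q_k=2\ell^2+4d$. Since $\log z\ge2(z-1)/(z+1)$ for $z\ge1$,
$$\log\frac{Q_{k+1}}{Q_k}\ge\frac{4\ell}{\ell^2+2d}\ge\frac{4d}{(d+2)\ell}=\frac2{d+2}(b_{k+1}-b_k).$$
Summing gives (9).

Take $v=4\lambda_k/d^2$ in the definition of $\Gamma_n$. By (9) and homogeneity, (7) holds with $C=\frac{d+2}{d}\Gamma_n(\nu)$. Proposition 8 gives the upper bound.

*Lower bound.* We use the extremal functions of (4). Given $v>0$, choose $\tau>0$ with $\sinh^2\tau=v$, and put
$$J(\theta)=(\cosh\tau-\theta_1\sinh\tau)^{-1},\qquad h=J^{d/2}.$$
Consider the Möbius transformation $\theta\mapsto\eta$ of $S^d$ given by
$$\eta_1=J(\theta)(\theta_1\cosh\tau-\sinh\tau),\qquad\eta_j=J(\theta)\theta_j\quad(j\ge2).$$
It is conformal with factor $J$, so it sends $h^2\sigma=J^d\sigma$ to $\sigma$. In particular $\int h^2d\sigma=1$. Direct calculation gives
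$$J=\cosh\tau+\eta_1\sinh\tau,\qquad|\nabla_S\log J|^2=vJ^2(1-\theta_1^2)=v(1-\eta_1^2),$$
where the gradient is taken in $\theta$. As $\int(1-\eta_1^2)\,d\sigma=d/n$, we get
$$\mathcal E(h)=\frac dn\cdot\frac{d^2v}4\le\frac{d^2v}{4}.$$

Next use the symmetry $\eta_1\mapsto-\eta_1$, and then the inequality $\log(1+vu)\ge u\log(1+v)$ for $u\in[0,1]$:
$$\begin{aligned}\operatorname{Ent}_\sigma(h^2)&=d\int\log(\cosh\tau+\eta_1\sinh\tau)\,d\sigma(\eta)\\&=\frac d2\int\log\big(1+v(1-\eta_1^2)\big)\,d\sigma(\eta)\ \ge\ \frac dn\cdot\frac d2\log(1+v).\end{aligned}$$

We may assume $C_{LS}(\mu)<\infty$. For $g\in\mathcal G$ with $W(g)<\infty$, Lemma 6 yields
$$\frac dn\Big(\operatorname{Ent}_\nu(g^2)+\frac d2\log(1+v)\Big)\le C_{LS}(\mu)\Big(D(g)+\frac{d^2v}4W(g)\Big).$$
This is trivial if $W(g)=\infty$ and $v>0$. For $v=0$ it follows from $C_{LS}(\nu)\le C_{LS}(\mu)$. Hence $\frac dn\Gamma_n(\nu)\le C_{LS}(\mu)$. ∎

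### 3.3 Proof of Theorem 3

The function $\Phi$ is nondecreasing in each variable. It satisfies $\Phi(\lambda x,\lambda y)=\lambda\Phi(x,y)$ for $\lambda>0$, as one sees by replacing $s$ with $s/\sqrt\lambda$.

**(a)** Let $x=C_{LS}(\nu)$ and $y=2m^2/d$. For $g\in\mathcal G$ write $D(g)=\frac d2s^2$ with $s\ge0$. Then $\operatorname{Ent}_\nu(g^2)\le\frac d2xs^2$, and Lemma 7(i) gives $\frac d2W(g)\ge(\sqrt y+xs)^{-2}$. So the quotient defining $\Gamma_n(\nu)$ is at most the quotient defining $\Phi(x,y)$; the cases $s=0$ and $v=0$ follow by continuity. Thus $\Gamma_n(\nu)\le\Phi(x,y)$, and Theorem 2 concludes.

**(b)** Let $Z\sim N(0,x/2)$ and $a>0$, and let $\nu$ be the law of $a+|Z|$. Then $C_{LS}(\nu)\le x$. For $t>0$ define $g_t\in\mathcal G$ by $g_t=e^{tr/2}/\|e^{tr/2}\|$.

Under $g_t^2\nu$, the variable $r-a$ has the law $N(tx/2,x/2)$ conditioned to be positive, so its mean is at least $tx/2$. Also $\mathbb Ee^{t|Z|}\le2e^{xt^2/4}$. Therefore
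$$D(g_t)=\frac{t^2}4,\qquad\operatorname{Ent}_\nu(g_t^2)\ge\frac{xt^2}4-\log2.\tag{10}$$
Letting $t\to\infty$ shows that $C_{LS}(\nu)=x$.

Let $\nu_n$ be this law with $a=\sqrt{yd/2}-\mathbb E|Z|$, which is positive for large $n$. Then $2m_n^2/d=y$, and $M_n^2-m_n^2$ does not depend on $n$.

Fix $s,v>0$ and take $t=s\sqrt{2d}$. Under $g_t^2\nu_n$, the variable $r/\sqrt{d/2}$ tends in probability to $\sqrt y+xs$. It is at least $\sqrt y/2$ for large $n$. By bounded convergence, $\frac d2W(g_t)\to(\sqrt y+xs)^{-2}$. With (10) this gives
$$\liminf_n\Gamma_n(\nu_n)\ge\frac{xs^2+\log(1+v)}{s^2+v(\sqrt y+xs)^{-2}} .$$
Take the supremum over $s,v$. Theorem 2 gives $\liminf C_{LS}(\mu_n)\ge\Phi(x,y)$, and (a) gives the matching upper limit.

**(c)** By homogeneity we may take $y=1$. Letting $s\to0$ and then $v\to0$ shows that $\Phi(x,1)\ge1$.

For $w>0$ put $\psi(w)=\sup_{v\ge0}\,[\log(1+v)-v/w^2]$. Then $\psi(w)=0$ for $w\le1$. For $w\ge1$, the inequality $\log z\le(z-1/z)/2$ at $z=w^2$ gives
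$$\psi(w)=2\log w-1+w^{-2}\le\tfrac12(w-1/w)^2\le2(w-1)^2.\tag{11}$$

In the quotient defining $\Phi(x,1)$, the numerator minus the denominator is
$$(x-1)s^2+\log(1+v)-\frac v{(1+xs)^2}.$$
By (11) this is at most $(x-1+2x^2)s^2=(2x-1)(x+1)s^2$. So $\Phi(x,1)\le1$ if $x\le1/2$. If $x>1/2$, take $v=2xs$. The same expression then equals $(2x-1)(x+1)s^2+O(s^3)$, which is positive for small $s$. So $\Phi(x,1)>1$.

**(d)** By (a), monotonicity and homogeneity, the ratio in question is at most $\frac{n(n+1)}{(n-1)^2}\Phi(1,1)$. Part (b) with $x=y=1$ gives the matching lower limit.

The choice $(s,v)=(0.73,1.11)$ shows that $\Phi(1,1)>1.41$. For the upper estimate let $K=1.42$ and $w=(1+s)/\sqrt K$. The inequality $\Phi(1,1)\le K$ says that $\psi(w)\le(K-1)s^2$ for all $s>0$. It therefore suffices to prove
$$\sqrt{\psi(w)}\le\sqrt{K-1}\,(\sqrt K\,w-1)\qquad(w\ge1).\tag{12}$$

The function $\sqrt\psi$ is concave on $[1,\infty)$. Indeed, with $z=w^2$, (11) gives
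$$2\psi\psi''=\frac{4(3-z)}{z^2}\,\psi\le\frac8{z^2}\cdot\frac{(z-1)^2}{2z}=\psi'^2 .$$
At $w=\sqrt{2.11}=1.45258\ldots$, the function $\sqrt\psi$ has value $0.46970\ldots$ and derivative $0.77103\ldots$. Its tangent there gives $\sqrt{\psi(w)}\le0.772\,w-0.650$ for $w\ge1$. Since $\sqrt{K(K-1)}>0.772$ and $\sqrt{K-1}<0.650$, (12) follows. ∎

### 3.4 Optimality in Theorem 1

For $\mu=\sigma$ we have $C_{LS}(\nu)=0$ and $M=1$. Testing with a function equal to $x_1/|x|$ near the sphere gives $C_{LS}(\mu)\ge2C_P(\mu)\ge2/(n-1)$. So the second coefficient is optimal in every dimension.

Now let $0<\beta<2$ and choose $x\in(1/2,1/\beta)$. For the measures of Theorem 3(b) with $y=1$,
$$\max\{\beta C_{LS}(\nu_n),2M_n^2/(n-1)\}\to1,\qquad C_{LS}(\mu_n)\to\Phi(x,1).$$
By Theorem 3(c), $\Phi(x,1)>1$. So the first coefficient cannot be lowered to $\beta$. ∎

## 4. Arbitrary angular laws

### 4.1 Proof of Theorem 4

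The lower bound follows from Lemma 6 on dropping the term $\operatorname{Ent}_\nu(g^2)\ge0$ and taking the infimum over $g$.

For the upper bound, fix a finite $K>\max\{C_{LS}(\nu),A(\nu,\alpha)\}$. Write $\mathcal D(f)=\int|\nabla f|^2d\mu$ and $\|f\|_\mu^2=\int f^2d\mu$. Inequality (4) is not available for general $\alpha$. We replace it by a frequency cut-off, followed by the truncation method of [2].

**Step 1: separation of variables.** Consider $f(x)=\chi(|x|)P(x)$, where $P$ is a polynomial and $\chi\in C_c^\infty([0,\infty))$ equals $1$ near $0$. By cut-off and $C^1$ polynomial approximation, such functions approximate every $C^1$ function with $\|f\|_\mu^2+\mathcal D(f)<\infty$, in the corresponding seminorm.

All the functions $f(r\,\cdot)$ lie in one finite-dimensional space $V$ of polynomial functions on $S^d$, with $1\in V$. The decomposition $V=\mathbb R1\oplus\{h\in V:\int h\,d\alpha=0\}$ is orthogonal for both forms $\int h^2d\alpha$ and $\mathcal E(h)$. Two positive semidefinite forms can be diagonalised simultaneously. Hence $V$ has a basis $h_0=1,h_1,\dots,h_N$ that is orthogonal for both forms, with $\int h_i^2d\alpha\in\{0,1\}$.

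Write $f(r\theta)=\sum_ig_i(r)h_i(\theta)$, with $g_i\in C_c^\infty([0,\infty))$. Since $f(0\cdot\theta)$ is constant, $g_i(0)=0$ for $i\ge1$. Thus $W(g_i)<\infty$ for $i\ge1$.

Discard the indices with $\int h_i^2d\alpha=0$. Their terms vanish $\mu$-almost everywhere and contribute nonnegatively to $\mathcal D(f)$. With $s_i=\mathcal E(h_i)$, we then have $\|f\|_\mu^2=\sum_i\|g_i\|^2$ and
$$\mathcal D(f)\ge D(g_0)+\sum_{i\ge1}\big(D(g_i)+s_iW(g_i)\big).$$
In particular,
$$\sum_{i\ge0}D(g_i)\le\mathcal D(f),\qquad D(g_0)+\sum_{i\ge1}e(s_i)\|g_i\|^2\le\mathcal D(f).\tag{13}$$

**Step 2: $C_P(\mu)\le5K$.** Fix $i\ge1$ and put $\varphi_\pm=(1\pm h_i)/\sqrt2$. Then $\int\varphi_\pm^2d\alpha=1$ and $\mathcal E(\varphi_\pm)\le s_i$. Since
$$|1+u|+|1-u|=2\max(1,|u|)\le2+u^2/2,$$
one of the two functions, say $\varphi$, satisfies $\int|\varphi|\,d\alpha\le5/(4\sqrt2)$. Jensen's inequality for the measure $\varphi^2\alpha$ gives
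$$Ke(s_i)\ge\operatorname{Ent}_\alpha(\varphi^2)\ge-2\log\int|\varphi|\,d\alpha\ge\log\frac{32}{25}>\frac15 .$$
By (13) and $C_P(\nu)\le K/2$,
$$\operatorname{Var}_\mu(f)=\operatorname{Var}_\nu(g_0)+\sum_{i\ge1}\|g_i\|^2\le5K\mathcal D(f).$$

**Step 3: small sets.** Let $L\ge8$, and let $U$ be a Borel set with $\mu(U)\le e^{-L}$. Let $I$ consist of $0$ and of the indices $i\ge1$ with $Ke(s_i)\le L/8$. Put
$$f_\flat=\sum_{i\in I}g_ih_i,\qquad f_\sharp=\sum_{i\notin I}g_ih_i .$$
By (13), $L\|f_\sharp\|_\mu^2\le8K\mathcal D(f)$.

Let $h$ be in the span of $(h_i)_{i\in I}$, with $\int h^2d\alpha=1$. If $I=\{0\}$, then $\operatorname{Ent}_\alpha(h^2)=0$. Otherwise $\mathcal E(h)\le\max_{i\in I\setminus\{0\}}s_i$, and the monotonicity of $e$ gives $\operatorname{Ent}_\alpha(h^2)\le L/8$. So (3) and (13) give
$$\operatorname{Ent}_\mu(f_\flat^2)\le K\mathcal D(f)+\tfrac L8\|f\|_\mu^2 .$$

Apply the entropy inequality to $f_\flat^2$ and the function $L\mathbf 1_U$. Since $\log\int e^{L\mathbf 1_U}d\mu\le\log2\le L/8$,
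$$L\int_Uf_\flat^2\,d\mu\le K\mathcal D(f)+\tfrac L4\|f\|_\mu^2 .$$
Using $f^2\le2f_\flat^2+2f_\sharp^2$, we obtain
$$L\int_Uf^2d\mu\le18K\mathcal D(f)+\tfrac L2\|f\|_\mu^2 .$$

By approximation this holds for all $C^1$ functions in $L^2(\mu)$. If such an $f$ vanishes outside $U$, it follows that $L\|f\|_\mu^2\le36K\mathcal D(f)$. Hence, for every $L\ge0$ and every such $f$ with $\mu(f\ne0)\le e^{-L}$,
$$L\|f\|_\mu^2\le36K\mathcal D(f)+8\|f\|_\mu^2.\tag{14}$$

**Step 4: truncation.** Let $f$ be $C^1$ and bounded, with bounded gradient and $\|f\|_\mu=1$. For $j\ge0$ put $f_j=\min\{(|f|-2^j)_+,2^j\}$. Then $\mu(f_j\ne0)\le4^{-j}$.

The truncation map is a uniform limit of $C^1$ maps that vanish on $[-2^j,2^j]$ and whose derivatives are bounded in modulus by the indicator of $\{2^j<|t|<2^{j+1}\}$. Thus (14) gives
$$j\log4\,\|f_j\|_\mu^2\le36K\int_{\{2^j<|f|<2^{j+1}\}}|\nabla f|^2d\mu+8\|f_j\|_\mu^2 .$$
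Sum over $j$, using $\sum_jf_j^2\le(\sum_jf_j)^2\le f^2$:
$$\sum_{j\ge0}j\log4\,\|f_j\|_\mu^2\le36K\mathcal D(f)+8 .$$

Where $2^{j+1}\le|f|<2^{j+2}$, we have $f_j=2^j$, and so $f^2\log(f^2/16)\le16\,j\log4\,f_j^2$. Where $|f|<2$, we have $f^2\log(f^2/16)\le0$. Therefore
$$\operatorname{Ent}_\mu(f^2)\le\log16+16\big(36K\mathcal D(f)+8\big)\le576K\mathcal D(f)+131\|f\|_\mu^2 .$$
The resulting inequality is homogeneous, so the normalisation can be dropped. Apply it to $f-\int f\,d\mu$, and use Rothaus's lemma and Step 2:
$$C_{LS}(\mu)\le576K+133\cdot5K\le1250K .$$
Letting $K$ decrease to $\max\{C_{LS}(\nu),A(\nu,\alpha)\}$ completes the proof. ∎

### 4.2 Proof of Corollary 5

Suppose that $C_{LS}(\alpha)$, $B(\alpha)$ and $c=C_{LS}(\nu)$ are finite. Let $g\in\mathcal G$ with $W(g)<\infty$, and let $s\ge0$. Lemma 7(i) leaves two cases.

- If $c\sqrt{D(g)}\le m$, then $W(g)\ge1/(4m^2)$. Hence $s\le4m^2(D(g)+sW(g))$.
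- If $c\sqrt{D(g)}>m$, then $W(g)\ge1/(4c^2D(g))$. Hence $\sqrt s\le c\,(D(g)+sW(g))$.

Take $s=\mathcal E(h)$ and use $\operatorname{Ent}_\alpha(h^2)\le\min\{C_{LS}(\alpha)s,B(\alpha)\sqrt s\}$. This gives $A(\nu,\alpha)\le\max\{4m^2C_{LS}(\alpha),cB(\alpha)\}$, and Theorem 4 yields the stated bound.

Conversely, let $\nu$ be the law of $1+|Z|$ with $Z\sim N(0,1)$, and suppose that $C_{LS}(\mu)<\infty$. Then $A(\nu,\alpha)<\infty$ by Theorem 4. The choice $g=1$ gives $e(s)\le s$, so $C_{LS}(\alpha)\le A(\nu,\alpha)$.

For the functions $g_t$ of (10), Chebyshev's inequality gives
$$\int_{\{r\le t/2\}}g_t^2\,d\nu\le2\,\mathbb P(Z\le-t/2)\le4/t^2 .$$
Since $r\ge1$, it follows that $W(g_t)\le8/t^2$. Thus $e(s)\le\inf_{t>0}(t^2/4+8s/t^2)\le3\sqrt s$, and $B(\alpha)\le3A(\nu,\alpha)<\infty$. ∎
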